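# Factorial Decay of Iterated Integrals in Regularity Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of singular stochastic PDEs are expanded in iterated integrals indexed by trees, but the theory of regularity structures controls only finitely many trees at a time. For the equations $Lu=\sum_i f_i(u)\xi_i$ we estimate all trees at once, for every admissible model and in the whole subcritical range. For the heat operator, integrals started at a fixed time decay at the rate that Gubinelli conjectured for branched rough paths. For the Laplacian, integrals centred at a point lose one power of the tree factorial, and a counter example shows that this loss is exact in dimension at least four. Up to half a power is recovered when the noise has cancellations along lines. We deduce Gevrey bounds for Hairer's local expansion and a criterion for its convergence. The criterion holds almost surely for the elliptic $\Phi^4$ equation in dimensions four and five. Its solutions are therefore parametrised near every point by harmonic functions, and they have the strong unique continuation property.

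## 1. Introduction

A rough path consists of finitely many iterated integrals. These determine all the others, and Lyons [15, 16] showed that the others decay factorially. This estimate is what allows one to sum Taylor expansions. For a $\gamma$-Hölder branched rough path $X$, Gubinelli [9] conjectured, and Boedihardjo [2] proved, that
$$|\langle X_{0,t},\tau\rangle|\le \frac{C^{|\tau|}\,t^{\gamma|\tau|}}{\tau!^{\gamma}}\tag{1.1}$$
for every rooted tree $\tau$, where $|\tau|$ is the number of vertices and $\tau!$ is the tree factorial. Tree series for partial differential equations were among Gubinelli's motivations [8, 9].

Hairer's regularity structures [12] extend branched rough paths to equations such as
$$Lu=\sum_{i\in\mathcal L}f_i(u)\,\xi_i,\qquad \xi_i\in C^{\alpha_i-2},\quad 0<\alpha_i<2 .\tag{1.2}$$
Here $\mathcal L$ is finite, $L$ is $\partial_t-\Delta$ or $-\Delta$, and $\alpha_i>0$ is the subcriticality condition. This class contains the generalised Anderson model and the multiplicative stochastic heat equation. After the free field is subtracted, it also contains the $\Phi^4_3$ and sine-Gordon equations.

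The rough path is now replaced by a *model*, which specifies finitely many renormalised products. The model determines iterated integrals of all orders, and the solution has a local expansion in them to any finite order. The constants in [12, 5, 6, 13] are not tracked as the order grows, and the infinite expansion is treated as a formal series, see [4]. In [3] it serves as an informal parametrisation of the set of solutions by analytic functions. Duch [7, Section 10.5] proves convergence of a perturbative expansion in the flow equation approach. We are not aware of a published counterpart of (1.1) for models. The purpose of this paper is to find one and to use it to sum the expansions.

We fix an admissible model for (1.2), as recalled in Section 2. All products with the noises are defined by this model. The $f_i$ are real analytic on $\mathbb R$. We fix $m_i\in\mathbb N\cup\{\infty\}$ and require $f_i$ to be a polynomial of degree at most $m_i$ when $m_i<\infty$. We write $G$ for the fundamental solution of $L$, and $\alpha_*=\min(1,\min_i\alpha_i)$.

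**Definition 1.** A *tree* is an ordered rooted tree in which each vertex $v$ has a label $i(v)\in\mathcal L$, a multi-index $k(v)$, and $m(v)\le m_{i(v)}$ children. We write $\tau=[\tau_1\dots\tau_m]_{i,k}$ if the root carries $(i,k)$ and has the branches $\tau_1,\dots,\tau_m$. The subtree formed by $v$ and its descendants is $\tau_v$. Given numbers $\theta_i>0$ and exponents $\mu=(\mu_i)$, put
$$\deg\tau=\sum_v\big(\theta_{i(v)}+|k(v)|\big),\qquad \tau!^{\mu}=\prod_v(\deg\tau_v)^{\mu_{i(v)}} .$$

If all $k(v)$ vanish and the $\mu_i$ are equal, then $\tau!^\mu$ is a power of the usual tree factorial, up to a factor $C^{\pm|\tau|}$.

We begin with the heat operator and a model that is periodic in space. Take $\theta_i=\alpha_i$ and $k(v)=0$. Attach to each vertex a function $g_v$ on $\{t>0\}$, and define
$$X^\tau=G*\big(1_{t>0}\;g_{\rm root}\,X^{\tau_1}\cdots X^{\tau_m}\,\xi_i\big).\tag{1.3}$$
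Let $\|g\|=\max_{|k|\le3}\sup\,(t\wedge1)^{|k|/2}|\partial^kg|$, where time derivatives count twice in $|k|$.

**Theorem 2.** *There is a constant $C$ such that, for all trees $\tau$, all $y$ and all $0<t\le1$,*
$$|X^\tau(t,y)|\le \frac{C^{|\tau|}\,t^{\deg\tau/2}}{\tau!^{\alpha/2}}\prod_v\|g_v\| .\tag{1.4}$$
*If $u_0$ is bounded and periodic and $g_v=f_{i(v)}^{(m(v))}(e^{t\Delta}u_0)/m(v)!$, then $e^{t\Delta}u_0+\sum_\tau X^\tau$ converges absolutely for small $t$. Its sum is the solution of (1.2) with initial value $u_0$.*

When there is no space variable, $g_v=1$ and $\alpha_i=2\gamma$, the bound (1.4) reads (1.1).

The local expansions of regularity structures use integrals centred at a point, and these behave differently. Since caloric functions need not be analytic, we study them for $L=-\Delta$ on $\mathbb R^d$, $d\ge2$. Fix $\chi\in C_c^\infty(B(0,\frac12))$. Fix also $0<\theta_i<\alpha_i$ such that no tree has integer degree. The $\theta_i$ may be arbitrarily close to the $\alpha_i$.

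**Definition 3.** For $x\in B(0,\frac12)$ and $\tau=[\tau_1\dots\tau_m]_{i,k}$, let
$$X_x^\tau=G*\big((\cdot-x)^k\,X_x^{\tau_1}\cdots X_x^{\tau_m}\,\chi\xi_i\big)-P,\tag{1.5}$$
where $P$ is the polynomial of degree less than $\deg\tau$ for which $X_x^\tau(y)=O(|y-x|^{\deg\tau})$.

The existence of $P$ is part of Lemma 14. Formula (1.5) is the recursion that defines the recentred model on planted trees in [12], for noises $\chi\xi_i$ of degree $\theta_i-2$, with $G$ in place of a truncated kernel.

**Definition 4.** The noise $\xi_i$ has *cancellation of order $s_i$* if there is $n_1\ge3$ such that
$$\Big|\int_S\xi_i*\varphi^\ell\Big|\le C\,\ell^{\alpha_i-2+s_i}\,|S|^{1-s_i}\,\|\varphi\|_{C^{n_1}}\tag{1.6}$$
for all $\ell\le1$, all $\varphi$ supported in the unit ball, and all line segments $S$ of length $|S|\le1$. Here $\varphi^\ell=\ell^{-d}\varphi(\cdot/\ell)$, and $C$ is uniform for $S$ in a bounded set.

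Every noise has cancellation of order $0$. Lemma 17 gives all orders up to $\frac12$ for a large class of random noises. From now on we assume (1.6) with $0\le s_i<\min(\alpha_*,\frac12)$, and we put
$$\mu_i=1-\alpha_i-s_i .$$
Our main result is the following.

**Theorem 5.** *There is a constant $C$ such that, for all trees $\tau$, all $x\in B(0,\frac12)$ and all $y\in\mathbb R^d$,*
$$|X_x^\tau(y)|\le C^{\deg\tau}\;\tau!^{\mu}\;|y-x|^{\deg\tau}.\tag{1.7}$$
*The constant depends on the model only through its norm and the constants in (1.6). If $d\ge4$, the exponent $1-\alpha-s$ cannot be lowered for any admissible common values $\alpha,\theta,s$ with $\alpha+s\le2$.*

The analogue of (1.1) would have been $\tau!^{-\alpha}$. For a general model with $\alpha<1$, the centred integrals can instead grow factorially.

For a formal power series $h$ in $y-x$, let $h_{<a}$ be its part of degree less than $a$. Put
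$$\Upsilon_\tau(h)=\prod_v\Big(\text{coefficient of }(y-x)^{k(v)}\text{ in }\tfrac1{m(v)!}f_{i(v)}^{(m(v))}(h)\Big).$$
Let $\nu\ge0$ be the least number with $\mu_i\le\nu\theta_i$ whenever $f_i$ is not constant. For real $a\ge0$, we write $a!$ for the Gamma function at $1+a$.

**Theorem 6.** *Let $u$ solve (1.2) near $x$, with $L=-\Delta$, and let $\chi=1$ near $x$.*

1. *There are a unique formal series $h$ and a constant $C$ such that, for all $a>0$ and $|y-x|\le1/C$,*
$$\Big|u(y)-h_{<a}(y)-\sum_{\deg\tau<a}\Upsilon_\tau(h)X_x^\tau(y)\Big|\le C^{1+a}\,a!^{\nu}\,|y-x|^a .\tag{1.8}$$
*The series $h$ is harmonic, and $C$ can be chosen locally uniformly in $x$.*

2. *Suppose that $\alpha_i+s_i\ge1$ whenever $f_i$ is not constant, so that $\nu=0$. Then $h$ converges, and*
$$u=h+\sum_\tau\Upsilon_\tau(h)X_x^\tau\tag{1.9}$$
*absolutely and uniformly near $x$. The map $u\mapsto h$ is a bijection from germs of solutions at $x$ to germs of harmonic functions at $x$.*

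3. *If $\nu=0$, then two solutions on a connected open set coincide as soon as their difference vanishes to infinite order at one point.*

**Example 7.** Consider $(1-\Delta)\phi=-\phi^3+\xi$, where $\xi$ is white noise in dimension $4$ or $5$. These are the elliptic counterparts of the $\Phi^4_2$ and $\Phi^4_3$ equations [10]. With $Z=(1-\Delta)^{-1}\xi$, the function $u=\phi-Z$ solves
$$-\Delta u=-(u+u^3)-3u^2Z-3u\,{:}Z^2{:}-{:}Z^3{:}\,,$$
any further renormalisation being carried by the model. For $d=4$ all the $\alpha_i$ can be taken close to $2$, so $\nu=0$.

For $d=5$ the noise ${:}Z^j{:}$ has $\alpha_j$ just below $2-j/2$. The coefficient of ${:}Z^3{:}$ is constant, so only ${:}Z^2{:}$ needs cancellation. Its covariance is $O(|y|^{-2})$, and Lemma 17 allows $s_2$ close to $\frac12$. Again $\nu=0$. Hence, almost surely, (1.9) holds for every solution at every point.

**Example 8.** In any dimension, let $\xi$ be a Gaussian noise with covariance $O(|y|^{2\beta-4})$, where $0<\beta<\frac32$. Take any admissible model above $\xi$, with $\alpha$ close to $\beta$. If $\beta>\frac12$, Lemma 17 gives $\nu=0$ for $-\Delta u=f(u)\xi$. If $\beta\le\frac12$, then $\nu$ can be taken close to $(1-2\beta)/\beta$.

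**Remark 9.** For $\nu>0$, optimising (1.8) in $a$ gives an error of order $\exp(-c|y-x|^{-1/\nu})$. In this range we do not decide whether (1.9) converges for a particular random noise. The optimality in Theorem 5 concerns bounds that are uniform over models.

For linear equations in the plane with function coefficients, expansions like (1.9) go back to the formal powers of Bers [1]. Unique continuation for the planar Anderson operator was proved by Moench [17].

### 1.1. The strategy of proof

As in [15, 2], we use only finitely many levels of the model, and we obtain (1.8) by induction on remainders. Each iterated integral is treated as a modelled distribution of one fixed order that vanishes to a high order $a$ at the base point. This resembles the pointed modelled distributions of Hairer and Steele [13]. The difficulty is the dependence on $a$. Each power of $a$ lost in one integration costs a power of $\tau!$.

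There are three steps.

1. We work on cells of radius about $|y-x|/a$, on which the weight $|y-x|^a$ is essentially constant. Hairer's estimates are used only inside cells.

2. Between cells we use an $L^2$ Carleman estimate, which gains one derivative in the radial direction. Together with (1.6), this lets us treat the product with the noise as a Young integral along rays. Taylor remainders of $G$ with power weights are classical in unique continuation [14]. The sharing of the gain between source and solution is inspired by the spaces of Haberman and Tataru [11].

3. In a product, only the factor of largest degree is measured in $L^2$. The others are measured in a supremum norm. This costs powers of the smaller degrees, and over a whole tree these amount only to an exponential factor.

For the heat operator the first step suffices.

## 2. Models: notation and terminology

For the heat operator we use the distance $|(t,y)|=\max(|t|^{1/2},|y|)$ and parabolic scaling. In both cases $B(z,\ell)$ is the open ball, and $\varphi_z^\ell$ is the $L^1$-normalised rescaling of $\varphi$ centred at $z$. A *test function* is supported in the unit ball and has bounded $C^2$ norm.

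Constants in $\lesssim$ may depend on $d$, the exponents, the kernels, $\chi$, the norm of the model on a fixed bounded set, and (1.6). They never depend on trees or on the parameters $a,a',A,R,\ell$.

We use the regularity structure of [12, Section 8] generated by monomials $\mathsf Y^k$, symbols $\Xi_i$ of degree $\alpha_i-2$, and an integration map $\mathcal I$ that raises degrees by $2$. Recursively, $\mathcal V^m$ is the span of the symbols $\mathsf Y^k\mathcal I(\sigma_1)\cdots\mathcal I(\sigma_n)$ with $n\le m$, where each $\sigma_j$ is some $\Xi_i$ times a symbol of $\mathcal V^{m_i}$. We keep the finitely many symbols of degree less than $4$. As usual, we assume that among these only the monomials have integer degree.

Let $K$ be a compactly supported kernel as in [12, Section 5], with $G-K$ smooth. A model $(\Pi,\Gamma)$ satisfies
$$|\Pi_z\sigma(\varphi_z^\ell)|\lesssim\ell^{\deg\sigma},\qquad |\Gamma_{zz'}\sigma|_\zeta\lesssim|z-z'|^{\deg\sigma-\zeta},$$
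where $|\cdot|_\zeta$ is the norm of the component of degree $\zeta$. It is *admissible* if $\mathcal I$ realises $K$, $\Pi_z\mathsf Y^k=(\cdot-z)^k$ and $\Pi_z(\mathsf Y^k\Xi_i)=(\cdot-z)^k\xi_i$. The norm of an admissible model is controlled by the bounds on $\Pi$ for symbols of negative degree [12, Proposition 3.31, Theorem 5.14 and the proof of Theorem 10.7]. Renormalised random models are constructed in [5, 6, 13].

Fix $\gamma\in(2-\alpha_*,2)$ with $\gamma+\alpha_i\ne3$ for all $i$. For $U$ with values in the part of $\mathcal V^\infty$ of degree less than $\gamma$, set
$$\|U\|_{z,\ell}=\max_{\zeta<\gamma}\ \sup_{z',z''\in B(z,\ell)}\Big(\ell^\zeta|U(z')|_\zeta+\ell^\gamma\,\frac{|U(z')-\Gamma_{z'z''}U(z'')|_\zeta}{|z'-z''|^{\gamma-\zeta}}\Big).$$
Local finiteness of these norms defines the space $\mathcal D^\gamma$ of modelled distributions. Products are truncated at degree $\gamma$. The component of $U$ of degree zero is a continuous function, which we denote by $u$ or by the same letter as $U$. Functions of class $C^3$ are identified with their Taylor lifts. A polynomial-valued element of $\mathcal D^\gamma$ is determined by its function.

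We use two theorems of [12]. Let $F\in\mathcal D^{\gamma'}$, where $\gamma'>0$ is not an integer.

* *Reconstruction* (Theorem 3.10 and Lemma 6.7). There is a unique distribution $\mathcal RF$ with $|(\mathcal RF-\Pi_zF(z))(\varphi_z^\ell)|\lesssim\ell^{\gamma'}$. The constant is proportional to the increment seminorm of $F$ on $B(z,2\ell)$.
* *Schauder estimate* (Theorem 5.12). There is a bounded linear map $\mathcal K:\mathcal D^{\gamma'}\to\mathcal D^{\gamma'+2}$ such that $\mathcal KF-\mathcal IF$ is polynomial-valued and $\mathcal{RK}F=K*\mathcal RF$.

If $U\in\mathcal D^\gamma$ has values in $\mathcal V^{m_i}$, then $\Xi_iU\in\mathcal D^{\gamma+\alpha_i-2}$, and the product of $u$ with $\xi_i$ means $\mathcal R(\Xi_iU)$. For $w\in C^3$, uniqueness of the reconstruction gives $\mathcal R(\Xi_iw)=w\xi_i$. A *solution* of (1.2) is an element $U\in\mathcal D^\gamma$ with non-polynomial part $\sum_i\mathcal I(\Xi_if_i(U))$ and with $Lu=\sum_i\mathcal R(\Xi_if_i(U))$.

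Let $K_1$ be $G$ times a smooth cut-off that is supported in the unit ball and equals $1$ near $0$. Put $K_\ell=\ell^2K_1^\ell$. Then $G-K_\ell$ is smooth, and $LK_\ell=\delta_0-\rho^\ell$ for a smooth $\rho$ supported in the unit ball.

We write $\mathcal G(\Xi_iU)$ for the element of $\mathcal D^\gamma$ with non-polynomial part $\mathcal I(\Xi_iU)$ and function $G*\mathcal R(\Xi_iU)$. It is obtained from $\mathcal K(\Xi_iU)$ by truncating and adding a smooth function. We define $\mathcal K_\ell(\Xi_iU)$ in the same way from $K_\ell$. Formulas (1.3) and (1.5) are understood with $\mathcal G$, so that iterated integrals are $\mathcal V^1$-valued elements of $\mathcal D^\gamma$.

The next lemma contains everything we need about models. It is proved in the Appendix.

**Lemma 10** (Estimates on a cell). *The following hold for balls of bounded radius in a bounded region. For polynomial-valued arguments, (a)–(c) hold for all balls.*

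(a) *If $B(z',\ell')\subset B(z,\ell)$, then $\|U\|_{z',\ell'}\le\|U\|_{z,\ell}$ and $\|U-u(z')\|_{z',\ell'}\lesssim(\ell'/\ell)^{\alpha_*}\|U\|_{z,\ell}$.*

(b) *$\|UU'\|_{z,\ell}\lesssim\|U\|_{z,\ell}\|U'\|_{z,\ell}$, and $\|w\|_{z,\ell}\lesssim\max_{|k|\le3}\ell^{|k|}\sup_{B(z,\ell)}|\partial^kw|$.*

(c) *For $M\ge1$,*
$$\|U\|_{z,M\ell}\lesssim M^2\Big(\frac1{|B(0,\ell)|}\int_{B(z,(M+1)\ell)}\|U\|_{z',\ell}^2\,dz'\Big)^{1/2}.$$

(d) *$|\mathcal R(\Xi_iU)(\varphi_z^\ell)|\lesssim\ell^{\alpha_i-2}\|U\|_{z,2\ell}$ for test functions $\varphi$.*

(e) *$\|\mathcal K_\ell(\Xi_iU)\|_{z,3\ell}\lesssim\ell^{\alpha_i}\|U\|_{z,10\ell}$.*

Finally, in the elliptic case fix an even integer $n_0>n_1+d$. Cutting off the fundamental solution of $\Delta^{n_0/2}$ gives radial functions $\varphi_0,\varphi_1\in C^{n_1}$, supported in the unit ball, with
$$\delta_0=\varphi_0^\ell+(\ell^2\Delta)^{n_0/2}\varphi_1^\ell\qquad\text{for all }\ell>0.\tag{2.1}$$

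## 3. Counter example to the rough path decay rate

We first prove the optimality in Theorem 5. The noises below turn one spherical harmonic of high degree into another. The degree of the harmonic is made to follow the degree of the tree, so that each integration gains one derivative instead of two.

**Lemma 11.** *Let $d\ge4$ and $\alpha+s\le2$. Take twenty labels with common exponents $\alpha,\theta,s$ and with $m_i\geq 1$. Let $\chi=1$ on $B(0,\frac14)$, and let $K$ be radial with sufficiently small support. For every large $N$ there are an admissible model, a tree $\tau$ with $N$ vertices and a point $y\neq0$ such that*
$$|X_0^\tau(y)|\ge c^{\deg\tau}\,\tau!^{1-\alpha-s}\,|y|^{\deg\tau},\qquad N\le\deg\tau_v\le5N\ \text{ for all }v .$$
*Here $c>0$ is independent of $N$, and the norm of the model and the constants in (1.6) are bounded in $N$.*

*Proof.* Write $r=|y|$, $z_1=y_1+\mathrm iy_2$ and $z_2=y_3+\mathrm iy_4$. Consider the shells $S_-=\{\frac1{20}<r<\frac1{10}\}$ and $S_+=\{\frac15<r<\frac14\}$. Our noises are the real and imaginary parts of the bounded functions
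$$\xi_{\pm,j}=N^{2-\alpha-s}\,(z_1/\bar z_1)^{\pm N}\,(z_2/r)^j\,1_{S_\pm},\qquad 1\le j\le5 .$$
We take the canonical model, in which all products are pointwise products. By multilinearity we may compute with the complex noises.

*The model is bounded.* Call $f$ a *wave* if it is bounded uniformly in $N$, is supported close to one of the shells $S_\pm$, and is multiplied by $e^{\pm \mathrm in\vartheta}$, for some $n\ge N$ and the same sign, when $z_1$ is rotated by $\vartheta$. A product of waves is a wave, since waves belonging to different shells have disjoint supports. Integration by parts in $\vartheta$ gives, for $\ell\le1$,
$$\Big|\int f\varphi_x^\ell\Big|\lesssim\min\big(1,(N\ell)^{-M}\big)\|\varphi\|_{C^M}.\tag{3.1}$$
With $M=2$ this yields $|\xi_{\pm,j}*\varphi^\ell|\lesssim\ell^{\alpha+s-2}$, and hence (1.6).

Decompose $K$ dyadically and use (3.1). For $|k|,|k'|\le1$ we find that $(y^k\partial^{k'}K)*f$ is $N^{|k'|-|k|-2}$ times a finite sum of waves. This operation changes $n$ by a bounded amount and enlarges the support slightly. Both effects are harmless, because we start from $n=2N$ and apply it a bounded number of times.

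By induction, each symbol $\sigma$ of negative degree therefore satisfies
$$\Pi_x\sigma=N^{-\deg\sigma}\sum P\big(N(\cdot-x)\big)\,f .$$
The sum is finite, the $f$ are waves, and the $P$ are monomials of degree at most $\deg\sigma+2-\alpha$. Indeed, $\Pi_x\mathcal I\sigma$ is then $N^{-\deg\sigma-2}$ times a sum of the same form plus a polynomial in $N(\cdot-x)$ with bounded coefficients and degree less than $\deg\mathcal I\sigma$. Multiplying such factors by a monomial and a noise reproduces the stated form.

If $N\ell\le1$, we get $|\Pi_x\sigma(\varphi_x^\ell)|\lesssim N^{-\deg\sigma}\le\ell^{\deg\sigma}$. If $N\ell\ge1$, then (3.1) gives the bound $N^{-\deg\sigma}(N\ell)^{\deg P-2}\le\ell^{\deg\sigma}$. So the models are bounded.

*The iterated integrals are large.* For $0\le n\le N$ put $a_n=N+n(2+\theta)$, and set
$$l_n=\lceil a_n\rceil,\quad H_n=z_1^Nz_2^{\,l_n-N}\qquad(n\text{ even}),$$
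$$l_n=\lceil a_n\rceil-1,\quad H_n=\bar z_1^Nz_2^{\,l_n-N}\qquad(n\text{ odd}).$$
Each $H_n$ is a harmonic polynomial of degree $l_n$, and $j_n=l_n-l_{n-1}$ lies in $\{1,\dots,5\}$. Let $Y_0=H_0$. Let $Y_n$ be $G*(r^2\xi_{\pm,j_n}Y_{n-1})$ minus its Taylor polynomial at $0$ of degree less than $a_n$, where the sign is $+$ for even $n$ and $-$ for odd $n$.

On functions $\psi(r)H_n$ the Laplacian acts as the radial Laplacian in dimension $2l_n+d$. With $q=2l_n+d-2$, Newton's formula gives
$$G*\big(g(r)H_n\big)=\frac{H_n}{q}\int_0^\infty g(r')\,r'\min(1,r'/r)^{q}\,dr' .$$
Thus $Y_n=\psi_n(r)H_n$, and the source at step $n$ has $g=N^{2-\alpha-s}r^{2-j_n}\psi_{n-1}1_{S_\pm}$. There are two cases.

* If $n$ is even, then $l_n\ge a_n$ and nothing is subtracted. On $S_-$ we have $\psi_n=q^{-1}\int g\,r'\,dr'$.
* If $n$ is odd, then $l_n<a_n$ and the value of the radial factor at $0$ is subtracted. On $S_+$ we have $\psi_n=-q^{-1}\int g\,r'\,(1-(r'/r)^q)\,dr'$, where $r'/r\le\frac12$.

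Since $q\lesssim N$, induction shows that on the next shell $\psi_n$ has constant sign and $|\psi_n|\ge(cN^{1-\alpha-s})^n$. At a point of that shell with $|z_1|=|z_2|=r/\sqrt2$, we obtain $|Y_N|\ge c^NN^{(1-\alpha-s)N}$.

Expand $z_1^N$ and the factors $r^2$ into monomials, and the noises into real and imaginary parts. Then $Y_N$ is a combination of integrals $X_0^\tau$ whose coefficients have total modulus at most $C^N$. Each $\tau$ is a chain of $N$ vertices whose subtrees have degrees $a_1,\dots,a_N\in[N,5N]$. One of them satisfies the claim. ∎

## 4. Bound for the integration operator

Throughout, $A=1+a$.

### 4.1. The heat operator

Let $\chi=\chi(t)$ be smooth, equal to $1$ for $t\le\frac32$ and to $0$ for $t\ge2$. Since $G$ vanishes at negative times, inserting $\chi$ in (1.3) changes nothing for $t\le1$. For $U\in\mathcal D^\gamma$ on $\{t>0\}$, put
$$\ell_a(t)=\tfrac1{100}\sqrt{t/A},\qquad \|U\|_a^{\rm heat}=\sup_{0<t\le3,\ y}\ t^{-a/2}\,\|U\|_{(t,y),\ell_a(t)} .$$

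**Lemma 12.** *For $a\ge0$ and $U$ with values in $\mathcal V^{m_i}$,*
$$\|\mathcal G(1_{t>0}\,\Xi_i\chi U)\|_{a+\alpha_i}^{\rm heat}\lesssim A^{-\alpha_i/2}\,\|U\|_a^{\rm heat}.$$

*Proof.* Let $\|U\|_a^{\rm heat}=1$. Fix $z=(t,y)$ and put $\ell=\ell_a(t)$. On $B(z,11\ell)$ the weight varies by a bounded factor. By Lemma 10(b), (c) and (e),
$$\|\mathcal K_\ell(\Xi_i\chi U)\|_{z,\ell}\lesssim\ell^{\alpha_i}t^{a/2}\lesssim A^{-\alpha_i/2}t^{(a+\alpha_i)/2}.$$

The kernel $G-K_\ell$ vanishes at negative times. For $t'\ge0$ it satisfies
$$|\partial^k(G-K_\ell)(t',y')|\lesssim\ell^{-|k|}(t'+\ell^2)^{-d/2}\,e^{-c|y'|^2/(t'+\ell^2)}.$$
Take a partition of unity of $\{t'>0\}$ adapted to balls $Q$ of bounded overlap and radius $\ell_Q=\frac12\ell_a(t_Q)$, where $t_Q$ is the time of the centre. Use it to split $(G-K_\ell)*\mathcal R(\Xi_i\chi U)$ on $B(z,\ell)$.

Only balls with $t_Q\le t(1+1/A)$ contribute, and these have $\ell_Q\lesssim\ell$. By Lemma 10(d), the contribution of $Q$ to the $k$-th derivative is at most a constant times $|Q|\,\ell_Q^{\alpha_i-2}t_Q^{a/2}$ times the supremum of the Gaussian bound over $Q$. That supremum has integral $O(\ell^{-|k|})$ in space. The sum over $Q$ is therefore bounded by a constant times
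$$\ell^{-|k|}\int_0^{t(1+2/A)}(t'/A)^{\alpha_i/2-1}\,t'^{\,a/2}\,dt'\lesssim\ell^{-|k|}A^{-\alpha_i/2}\,t^{(a+\alpha_i)/2}.$$
The sum converges absolutely, and this defines the restriction to $t>0$. It is the restriction used in [12, Section 6], because $\alpha_i-2>-2$. Now apply Lemma 10(a) and (b), noting that $\ell_{a+\alpha_i}(t)\le\ell$. ∎

### 4.2. The Laplacian

Translate so that $x=0$. Then $\chi$ is supported in $B(0,1)$. All modelled distributions below are polynomial-valued outside this ball, so Lemma 10(a)–(c) applies on all the cells that we use. Put
$$b=\min(\alpha_*,\tfrac12),\qquad s=\max_is_i<b,\qquad\theta_*=\min(1,\min_i\theta_i),\qquad p=\tfrac d2+2 .$$

Write $y=e^t\omega$ with $\omega\in S^{d-1}$, and $r=|y|$. Lebesgue norms refer to the measure $dt\,d\omega$. Let $\|\cdot\|_{\rm ul}$ be the supremum of the $L^2$ norms over the annuli $\{R\le r\le2R\}$, $R>0$. Let $\mathsf d_\epsilon w=w(e^\epsilon\,\cdot)-w$.

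For $A\ge1$, let $D$ range over the products of at most $n_0$ of the vector fields $A^{-1}\partial_t$ and $A^{-1}(y_j\partial_k-y_k\partial_j)$. These commute with $\mathsf d_\epsilon$. With $\ell_A(y)=|y|/(100A)$, define on $\mathbb R^d\setminus\{0\}$
$$[w]_A=\max_D\Big(\|Dw\|_{\rm ul}+\sup_{0<|\epsilon|\le1}|\epsilon|^{-b}\|\mathsf d_\epsilon Dw\|_{\rm ul}\Big),\qquad\langle U\rangle_A=\big\|\,y\mapsto\|U\|_{y,\ell_A(y)}\big\|_{\rm ul},$$
$$N_A(U)=\inf_w\big([w]_A+A^s\langle U-w\rangle_A\big),\qquad |U|_\infty=\sup_{y\ne0}\|U\|_{y,\ell_1(y)} .$$
Thus $N_A$ splits $U$ into two parts. One is a function that is smooth on cells and has $b$ derivatives along rays. The other is rough but small. The norm that we propagate is
$$\|U\|_a=N_{1+a}(r^{-a}U).$$

We record some simple properties. The operators $\ell_A^{|k|}\partial^k$, $|k|\le n_0$, are combinations of the $D$ with bounded coefficients. Sobolev's inequality on cells and Lemma 10(b) thus give $\langle w\rangle_A\lesssim[w]_A$, and so $\langle U\rangle_A\lesssim N_A(U)$. By Lemma 10(a), and by Lemma 10(c) with $M$ of order $A$,
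$$N_{A'}(U)\le(A'/A)^sN_A(U)\quad(A'\ge A),\qquad A^{-p}|U|_\infty\lesssim N_A(U)\lesssim A^s|U|_\infty .\tag{4.1}$$
Adding decompositions shows that $N_A$ is countably subadditive. Finally, $\|r^{\pm a}\|_{y,\ell}\lesssim|y|^{\pm a}$ for $\ell\le30\,\ell_{1+a}(y)$.

Let $F$ be smooth with compact support away from $0$. We write $G_aF$ for $G*F$ minus its Taylor polynomial at $0$ of degree less than $a$. This polynomial is harmonic. Let $H^{\pm b}=H^{\pm b}(\mathbb R_t;L^2(S^{d-1}))$.

**Lemma 13** (Carleman estimate). *Let $a>0$ and let $F$ be smooth and supported in $\{|t-t_0|\le1\}$. For any value of the parameter $A\ge1$,*
$$[r^{-a}G_aF]_A\lesssim a^{-1}\max_D\|D(r^{2-a}F)\|_{H^{-b}} .$$

*Proof.* Let $\phi_l$ and $f_l$ be the projections of $\phi=r^{-a}G_aF$ and $f=r^{2-a}F$ on the spherical harmonics of degree $l$. Then
$$-(\partial_t+a-l)(\partial_t+a+l+d-2)\phi_l=f_l .$$
The function $\phi_l$ is bounded and tends to $0$ as $t\to+\infty$. No non-zero solution of the homogeneous equation has both properties.

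Put $e_c=e^{-ct}1_{t>0}$ for $c>0$, and $e_c=-e^{-ct}1_{t<0}$ for $c\le0$. It follows that
$$\phi_l=-k_l*f_l,\qquad k_l=e_{a-l}*e_{a+l+d-2}.$$
The first factor of $k_l$ is bounded by $1$ and has total variation at most $2$. The second has $L^1$ norm at most $1/a$. So the supremum and the total variation of $k_l$ are at most $2/a$.

To compute $\phi$ on a $t$-interval of length $3$, we may multiply $k_l$ by a translate of a fixed smooth cut-off. The Fourier transform of the product at frequency $\varsigma$ is $O(a^{-1}(1+|\varsigma|)^{-1})$, uniformly in $l$ and in the interval. On that interval, $\phi$ therefore agrees with a function whose $H^{1-b}$ norm is $O(a^{-1}\|f\|_{H^{-b}})$.

We have $1-b\ge b$ and $\|\mathsf d_\epsilon\psi\|_{L^2}\lesssim|\epsilon|^b\|\psi\|_{H^b}$. Since each $D$ commutes with the map $f\mapsto\phi$, the lemma follows. ∎

The next lemma is the main estimate of the paper.

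**Lemma 14** (Integration). *Let $a\ge0$ and $\max(a,\theta_*)\le a'\le a+\theta_i$. Let $U\in\mathcal D^\gamma(\mathbb R^d)$ have values in $\mathcal V^{m_i}$, with $\|U\|_a<\infty$. There is a harmonic polynomial $P$ of degree less than $a'$ such that*
$$\|\mathcal G(\Xi_i\chi U)-P\|_{a'}\lesssim A^{\mu_i}\|U\|_a .$$

By (4.1) the difference is $O(r^{a'})$, so $P$ is unique.

*Proof.* Let $\|U\|_a=1$. Write $r^{-a}U=w+U_1$ with $[w]_A+A^s\langle U_1\rangle_A\le2$. Since $A\le1+a'\le3A$, (4.1) allows us to use the parameter $A$ throughout.

Let $\sum_R\eta_R=1$ be a dyadic partition of unity of $\mathbb R^d\setminus\{0\}$, with $\eta_R=\eta(\cdot/R)$ supported in $\{R/2\le r\le2R\}$. Put $F_R=\mathcal R(\Xi_i\eta_R\chi U)$, which vanishes unless $R\le1$. Let $P_R$ be the Taylor polynomial of $G*F_R$ at $0$ of degree less than $a'$. With $\ell=R/(100A)$ we have $G=K_\ell+G*\rho^\ell$, and $K_\ell*F_R$ vanishes near $0$. Hence
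$$\mathcal G(\Xi_i\eta_R\chi U)-P_R=\mathcal K_\ell(\Xi_i\eta_R\chi U)+G_{a'}(\rho^\ell*F_R).\tag{4.2}$$
We show that the $\|\cdot\|_{a'}$ norm of (4.2) is $O(R^{\kappa}A^{\mu_i})$, where $\kappa=\alpha_i+a-a'\ge\alpha_i-\theta_i>0$.

*Step 1: the first term.* Only cells with $|y|$ between $0.4R$ and $3R$ meet its support. On these, Lemma 10(b) and (e) give
$$\|r^{-a'}\mathcal K_\ell(\Xi_i\eta_R\chi U)\|_{y,\ell_A(y)}\lesssim R^{a-a'}\ell^{\alpha_i}\|r^{-a}U\|_{y,10\ell}.$$
Take the $L^2$ norm and use Lemma 10(c). The first term thus contributes $O(R^\kappa A^{s-\alpha_i})$. This suffices, because $s+s_i\le1$.

For the second term we use Lemma 13 and $a'\gtrsim A$. It is enough to prove that
$$\big\|D\big(r^{2-a'}\rho^\ell*F_R\big)\big\|_{H^{-b}}\lesssim R^\kappa A^{2-\alpha_i-s_i}.\tag{4.3}$$
We split $F_R=\mathcal R(\Xi_i\eta_R\chi r^aU_1)+r^a\tilde w\,\xi_i$, where $\tilde w=\eta_R\chi w$ satisfies $[\tilde w]_A\lesssim1$.

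*Step 2: the rough part of $F_R$.* The function $D_y\big(|y|^{2-a'}\rho^\ell(y-\cdot)\big)$ is $|y|^{2-a'}$ times a test function at scale $\ell$. By Lemma 10(d), the contribution of $U_1$ to the function in (4.3) is bounded at $y$ by
$$CR^{2+a-a'}\ell^{\alpha_i-2}\|U_1\|_{y,2\ell}.$$
By Lemma 10(c), its $L^2$ norm is $O(R^\kappa A^{2-\alpha_i-s})$. This is acceptable because $s\ge s_i$.

*Step 3: the smooth part of $F_R$.* The distribution $R^{2-\alpha_i}\xi_i(R\,\cdot)$ satisfies (1.6) with the same constant. Rescaling produces the factor $R^\kappa$ and reduces us to $R=1$. Let $\|\psi\|_{H^b}\le1$, and let $\tilde\eta$ be a fixed cut-off to $\{\frac14<r<4\}$ that equals $1$ on the support of $\eta$. Then
$$\int D\big(r^{2-a'}\rho^\ell*(r^a\tilde w\xi_i)\big)\,\psi\,dt\,d\omega=\xi_i(\tilde w\Psi),$$
where
$$\Psi(z)=\int\mathsf k(z,y)\psi(y)\frac{dy}{|y|^d},\qquad\mathsf k(z,y)=\tilde\eta(z)\,D_y\big(|y|^{2-a'}|z|^a\rho^\ell(y-z)\big).$$

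For each operator $D'$ of our family, the kernel $D'_z\mathsf k$ is $O(\ell^{-d})$ and is supported in $|y-z|\le\ell$. The same holds after applying $y\cdot\nabla_y+z\cdot\nabla_z$. Indeed, this vector field commutes with $D_y$ and $D'_z$. It multiplies $|y|^{2-a'}|z|^a$ by the bounded number $2-a'+a$, and it replaces $\rho$ and $\tilde\eta$ by functions of the same kind. Now
$$\mathsf d_\epsilon\Psi(z)=\int\mathsf k(e^\epsilon z,e^\epsilon y)\,\mathsf d_\epsilon\psi(y)\frac{dy}{|y|^d}+\int\big(\mathsf k(e^\epsilon z,e^\epsilon y)-\mathsf k(z,y)\big)\psi(y)\frac{dy}{|y|^d},$$
and likewise for $D'\Psi$. Schur's test gives $[\Psi]_A\lesssim1$.

By (2.1) and polar coordinates, $\xi_i(\tilde w\Psi)$ is the sum over $j=0,1$ of
$$\int_{S^{d-1}}\int_{1/2}^2(\xi_i*\varphi_j^\ell)(r\omega)\;g(r\omega)\,dr\,d\omega,\qquad g=r^{d-1}(\ell^2\Delta)^{jn_0/2}(\tilde w\Psi).\tag{4.4}$$
The Leibniz rule and the Cauchy–Schwarz inequality give $\|g\|_{L^1}\lesssim1$ and $\|\mathsf d_\epsilon g\|_{L^1}\lesssim|\epsilon|^b$.

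Divide the range of $t$ into $2^n$ equal intervals, $n\ge1$. On each ray, let $g_n$ be the average of $g$ over these intervals, and let $g_0=0$. Then $g_n\to g$ in $L^1$ and $\|g_n-g_{n-1}\|_{L^1}\lesssim2^{-nb}$. The function $g_n-g_{n-1}$ is constant on radial segments of length comparable to $2^{-n}$. Applying (1.6) to each segment bounds (4.4) by a constant times
$$\ell^{\alpha_i-2+s_i}\sum_n2^{ns_i}2^{-nb}\lesssim A^{2-\alpha_i-s_i}.$$
This proves (4.3).

*Step 4: summation.* Since $\kappa\ge\alpha_i-\theta_i$, the terms (4.2) are summable over dyadic $R\le1$. Their sum has norm $O(A^{\mu_i})$ and non-polynomial part $\mathcal I(\Xi_i\chi U)$.

By Lemma 10(d), the distribution $\mathcal R(\Xi_i\chi U)-\sum_{R>R_0}F_R$ is $O(R_0^{d+\alpha_i-2})$ on any fixed smooth function. Hence $\sum_RG*F_R=G*\mathcal R(\Xi_i\chi U)$ as distributions. It follows that $\sum_RP_R$ converges as a distribution away from $0$. Its limit $P$ is a harmonic polynomial of degree less than $a'$, and the sum of (4.2) is $\mathcal G(\Xi_i\chi U)-P$. ∎

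## 5. Compatibility of the norms with tree multiplication

For the heat operator the cells shrink as $a$ grows, so Lemma 10(a) and (b) give at once
$$\|UU'\|^{\rm heat}_{a+a'}\lesssim\|U\|^{\rm heat}_a\,\|U'\|^{\rm heat}_{a'}.\tag{5.1}$$
The elliptic norms are based on $L^2$, so we treat the two factors differently.

**Lemma 15** (Multiplication). *For all $A\ge1$ and all modelled distributions $g$ and $U$,*
$$N_A(gU)\lesssim|g|_\infty N_A(U).$$

*Proof.* Let $|g|_\infty=1$. By Lemma 10(a), the function $g$ is bounded and $|g(y')-g(y)|\lesssim(|y'-y|/|y|)^{\alpha_*}$. Put
$$\tilde g(y)=\int g\big(y+\ell_A(y)z\big)\varphi(z)\,dz,$$
where $\varphi$ is smooth, supported in the unit ball and of integral one. This smoothing commutes with dilations. Hence $|D\tilde g|\lesssim1$ and $|\mathsf d_\epsilon D\tilde g|\lesssim\sup|\mathsf d_\epsilon g|\lesssim|\epsilon|^b$. It follows that $[\tilde gw]_A\lesssim[w]_A$.

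By Lemma 10(a) and (b), both $g-g(y)$ and $\tilde g-g(y)$ are $O(A^{-\alpha_*})$ in the norm $\|\cdot\|_{y,\ell_A(y)}$. Since $gU-\tilde gw=g(U-w)+(g-\tilde g)w$, we get
$$A^s\langle gU-\tilde gw\rangle_A\lesssim A^s\langle U-w\rangle_A+A^{s-\alpha_*}[w]_A .$$
As $s\le\alpha_*$, the lemma follows on taking the infimum over $w$. ∎

We also need to multiply remainders. A *formal expansion* $\mathsf V$ is a formal sum of monomials $y^k\tau_1\cdots\tau_m$, each of degree $|k|+\sum_j\deg\tau_j$. Monomials are multiplied by adding the exponents and concatenating the trees. The set of degrees has $O((1+c)^{|\mathcal L|+1})$ elements in $[0,c]$.

Replacing each $\tau$ by $X_0^\tau$ turns the part of $\mathsf V$ of degree $c$ into a modelled distribution $V_c$. For a pair $\mathbf V=(V,\mathsf V)$ with $V\in\mathcal D^\gamma$, define
$$E_a\mathbf V=V-\sum_{c<a}V_c,\qquad |||\mathbf V|||_{\bar a}=\sup_{0\le a\le\bar a}\ \frac{\lambda^a(1+a)^q}{a!^{\nu}}\,\|E_a\mathbf V\|_a .$$
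Here $q=p+|\mathcal L|+3$, and $\lambda\in(0,1]$ will be chosen later. This quantity involves only the terms of $\mathsf V$ of degree less than $\bar a$. Pairs are multiplied componentwise.

**Lemma 16** (Expansions form an algebra). *There is $C_0$, independent of $\bar a$ and $\lambda$, such that*
$$|||\mathbf{VW}|||_{\bar a}\le C_0\,|||\mathbf V|||_{\bar a}\,|||\mathbf W|||_{\bar a}.$$

*Proof.* Let both norms on the right equal $1$, and let $a\le\bar a$. If two degrees have sum less than $a$, one of them is less than $a/2$. Therefore
$$E_a(\mathbf{VW})=\sum_{c<a/2}V_c\,E_{a-c}\mathbf W+\sum_{c<a/2}W_c\,E_{a-c}\mathbf V+E_{a/2}\mathbf V\,E_{a/2}\mathbf W .\tag{5.2}$$
We have $V_c=E_c\mathbf V-E_{c'}\mathbf V$ for all $c'>c$ close to $c$. Apply (4.1), and let $c'\downarrow c$ on each fixed ball $B(y,\ell_1(y))$. This gives
$$|r^{-c}V_c|_\infty\lesssim\lambda^{-c}\,c!^\nu\,(1+c)^{p-q}.\tag{5.3}$$
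For $c\le a/2$ we have $A\le2(1+a-c)$. Lemma 15, (4.1) and the inequality $c!\,(a-c)!\le a!$ now yield
$$\|V_c\,E_{a-c}\mathbf W\|_a\lesssim\lambda^{-a}\,a!^\nu A^{-q}\,(1+c)^{p-q}.$$
By the choice of $q$, the sum of $(1+c)^{p-q}$ over all degrees $c$ is finite. The second sum in (5.2) is treated in the same way. By Lemma 15 and (4.1), the last term is $O(\lambda^{-a}a!^\nu A^{p-2q})$. ∎

## 6. The proofs

*Proof of Theorem 2.* Let $\tau=[\tau_1\dots\tau_m]_{i,0}$. By (5.1) and Lemma 12,
$$\|X^\tau\|^{\rm heat}_{\deg\tau}\le C^{1+m}(\deg\tau)^{-\alpha_i/2}\,\|g_{\rm root}\|\prod_j\|X^{\tau_j}\|^{\rm heat}_{\deg\tau_j}.$$
Since $\sum_v(1+m(v))\le2|\tau|$, induction gives (1.4). It gives the same bound for the norms $\|X^\tau\|_{(t,y),\ell_{\deg\tau}(t)}$. By Lemma 10(c), we may replace the radius by $\ell_0(t)$ if we enlarge $C$.

For the $g_v$ in the theorem, Cauchy's estimates give $\|g_v\|\le C^{1+m(v)}$. There are at most $(4|\mathcal L|)^n$ trees with $n$ vertices. Hence $\sum_\tau\|X^\tau\|_{(t,y),\ell_0(t)}=O(t^{\alpha_*/2})$ for small $t$.

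Let $U=e^{t\Delta}u_0+\sum_\tau X^\tau$. By Lemma 10(b) we may expand $f_i(U)$ in a power series about $e^{t\Delta}u_0$ and rearrange. By Lemma 12 with $a=0$, applied after a cut-off in time, we may integrate term by term. The result is
$$U=e^{t\Delta}u_0+\sum_i\mathcal G\big(1_{t>0}\,\Xi_if_i(U)\big)$$
for small $t$. This is the fixed point equation whose unique local solution defines the solution of (1.2) in [12, Theorem 7.8]. ∎

*Proof of Theorem 5.* Put $M(\tau)=(1+\deg\tau)^p\|X_0^\tau\|_{\deg\tau}$. By (4.1),
$$|r^{-\deg\tau}X_0^\tau|_\infty\lesssim M(\tau).\tag{6.1}$$
Let $\tau=[\tau_1\dots\tau_m]_{i,k}$ and $a=\deg\tau-\theta_i$. Let $A_1=1+\max_j\deg\tau_j$, with $A_1=1$ if $m=0$. Then $A\le(1+m+|k|)A_1$.

In the product $y^k\prod_jX_0^{\tau_j}$, measure one branch of largest degree in $N_A$, or the constant $1$ if $m=0$. Measure all other factors in $|\cdot|_\infty$, using (6.1) and $|r^{-|k|}y^k|_\infty\le C^{1+|k|}$. Lemma 15 and (4.1) give
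$$\Big\|y^k\prod_jX_0^{\tau_j}\Big\|_a\le C^{1+m+|k|}\,(A/A_1)^s\,A_1^{-p}\prod_jM(\tau_j).$$
Lemma 14 with $a'=\deg\tau$ shows that $X_0^\tau$ is well defined. Absorbing the powers of $A/A_1$ into the constant, we get
$$M(\tau)\le C^{1+m+|k|}\,(\deg\tau)^{\mu_i}\prod_jM(\tau_j).$$
Since $\sum_v(1+m(v)+|k(v)|)\lesssim\deg\tau$, induction gives
$$M(\tau)\le C^{\deg\tau}\,\tau!^\mu.\tag{6.2}$$
Together with (6.1) this proves (1.7). The optimality is Lemma 11. ∎

*Proof of Theorem 6.* Let $x=0$. Constants may now also depend on the $f_i$, on a neighbourhood of $0$ where $\chi=1$ and $U$ solves the equation, and on the norm of $U$ there. They are therefore locally uniform in the base point.

**Part 1.** The coefficients $\Upsilon_\tau(h)$ with $\deg\tau<a+\theta_*$ depend only on $h_{<a}$. Thus (1.8) determines the homogeneous parts of $h$ one after another, starting from $h(0)=u(0)$. This proves uniqueness.

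For existence, write $f_i(u(0)+v)=\sum_mc_{i,m}v^m$. Choose $\epsilon_0>0$ so small that $\sum_m|c_{i,m}|(C_0\epsilon_0)^m<\infty$ for all $i$. Let $V=\chi_\delta\,(U-u(0))$, where $\chi_\delta$ is a smooth cut-off at scale $\delta$ that equals $1$ near $0$. By Lemma 10(a), $\|V\|_{y,\ell_1(y)}\lesssim|y|^{\alpha_*}$. So by (4.1), $\|V\|_a\lesssim\delta^{\alpha_*-a}$ for $0\le a\le\theta_*$. We fix $\delta$ so small that the power series of the $f_i$ converge on the range of $V$, and that
$$\lambda^aA^q\,a!^{-\nu}\,\|V\|_a\le\epsilon_0\qquad\text{for all }a\le\theta_*\text{ and }\lambda\le\delta .\tag{6.3}$$

Put $F_i=f_i(u(0)+V)$, and define $W$ by
$$V=W+\sum_i\mathcal G(\Xi_i\chi F_i).\tag{6.4}$$
Since $U$ is a solution, $W$ is the lift of a harmonic function near $0$. At infinity $W$ grows at most logarithmically. Let $T_aW$ be its Taylor polynomial at $0$ of degree less than $a$. Use Cauchy's estimates near $0$, and bound $W$ and $T_aW$ separately elsewhere. With (4.1) this gives
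$$\|W-T_aW\|_a\le C_1^{1+a}\qquad(a\ge\theta_*).\tag{6.5}$$

Let $\mathsf V=h-u(0)+\sum_\tau\Upsilon_\tau(h)\tau$ and $\mathbf V=(V,\mathsf V)$. We claim that, for one small $\lambda$ and for $\bar a=\theta_*,2\theta_*,\dots$, the polynomials $h_{<\bar a}$ can be chosen successively, and harmonic, so that
$$|||\mathbf V|||_{\bar a}\le\epsilon_0 .\tag{6.6}$$
For $\bar a=\theta_*$ this is (6.3).

Assume (6.6). By Lemma 16, the pairs $\mathbf F_i=\sum_mc_{i,m}\mathbf V^m$ satisfy $|||\mathbf F_i|||_{\bar a}\le C_2$, with $C_2$ independent of $\bar a$ and $\lambda$. The first component of $\mathbf F_i$ is $F_i$. By Taylor's formula, the coefficient of $y^k\tau_1\cdots\tau_m$ in the second component is $\Upsilon_{[\tau_1\dots\tau_m]_{i,k}}(h)$.

Let $\bar a\le a\le\bar a+\theta_*$, and put $a_i=\max(a-\theta_i,0)\le\bar a$. In (6.4), split $F_i$ into its terms of degree less than $a_i$ and the remainder $E_{a_i}\mathbf F_i$. By Definition 3, the former produce $\sum_{\deg\tau<a}\Upsilon_\tau X_0^\tau$ plus a harmonic polynomial of degree less than $a$. To the remainder we apply Lemma 14 with the weights $a_i$ and $a$. With (6.5), we obtain a harmonic polynomial $P_a$ of degree less than $a$ such that
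$$\Big\|V-P_a-\sum_{\deg\tau<a}\Upsilon_\tau X_0^\tau\Big\|_a\le C_1^{1+a}+C\sum_iA^{\mu_i}\|E_{a_i}\mathbf F_i\|_{a_i}.\tag{6.7}$$
Comparing orders of vanishing at $0$ shows that the $P_a$ are truncations of one another, and that they extend $h_{<\bar a}-u(0)$. They define $h_{<\bar a+\theta_*}$, and the left side of (6.7) becomes $\|E_a\mathbf V\|_a$.

If $f_i$ is not constant, then $A^{\mu_i}(a_i!/a!)^\nu\lesssim A^{\mu_i-\nu\theta_i}\le1$. If $f_i$ is constant, then $E_{a_i}\mathbf F_i=0$ unless $a\le\theta_i$, and in that case the same expression is bounded. Moreover $a-a_i\ge\theta_*$. Hence
$$\frac{\lambda^aA^q}{a!^\nu}\,\|E_a\mathbf V\|_a\le C\lambda^aA^qC_1^{1+a}+CC_2\lambda^{\theta_*}.$$
Since $a\ge\theta_*$, the right side is at most $\epsilon_0$ for a small $\lambda$ that does not depend on $a$ or $\bar a$. This closes the induction. Now (4.1) gives (1.8) on the set where $\chi_\delta=1$.

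**Part 2.** Let $\nu=0$. No tree has integer degree, so for integers $n\ge1$ the term $V_n$ is the homogeneous part of $h$ of degree $n$. By (5.3) it is bounded by $C\lambda^{-n}r^n$. Hence $h$ converges near $0$, and Cauchy's estimates give $|\Upsilon_\tau(h)|\le C^{\deg\tau}$.

If $\Upsilon_\tau(h)\ne0$, then labels with $\mu_i>0$ occur only at leaves, and so $\tau!^\mu\le C^{\deg\tau}$. There are at most $C^a$ trees of degree at most $a$. By Theorem 5, the series (1.9) converges absolutely and uniformly on a small ball. By (1.8) its sum is $u$. The radius of this ball is locally bounded below.

It remains to show that every harmonic germ $h$ occurs. Let $\Upsilon_\tau(h)\ne0$ and $a=\deg\tau\ge\gamma$. By (6.1) and (6.2), $\|X_0^\tau\|_{y,\ell_1(y)}\le(C|y|)^a$. In particular $|X_0^\tau(y)|_\zeta\le C^a|y|^{a-\zeta}$, and $X_0^\tau(0)=0$ by continuity. For $|y'|\le|y|$, use the first bound if $|y-y'|<\ell_1(y)$ and the second otherwise. This gives
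$$\|X_0^\tau\|_{0,\ell}\le(C\ell)^a\qquad(\ell\le1).$$
For the finitely many trees of lower degree, $\|X_0^\tau\|_{0,\ell}\to0$ as $\ell\to0$, by Lemma 10(a).

So the series $U=h+\sum_\tau\Upsilon_\tau(h)X_0^\tau$ converges absolutely in $\|\cdot\|_{0,\ell}$ for small $\ell$. The total norm of its non-constant terms tends to $0$ with $\ell$. We may therefore expand $f_i(U)$ and rearrange. By Lemma 10(d) and (1.5), $U$ is a solution near $0$. By the uniqueness in Part 1, its series is $h$.

**Part 3.** After a translation, Parts 1 and 2 apply at any point. Suppose that $u-\tilde u$ vanishes to infinite order at $x$. The uniqueness argument shows that the two solutions have the same series $h$. By Part 2 they agree on a ball about $x$ whose radius is locally bounded below. The set of such points $x$ is therefore open and closed. ∎

## 7. Appendix: local and probabilistic lemmas

*Proof of Lemma 10.*

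(a) All degrees in $\mathcal V^\infty$ are non-negative, which gives the first claim. The positive degrees, and $\gamma$, are at least $\alpha_*$. The increment bound in degree zero gives $|u(z'')-u(z')|\lesssim(|z''-z'|/\ell)^{\alpha_*}\|U\|_{z,\ell}$. The second claim follows.

(b) Let both norms equal $1$, and write $\Gamma=\Gamma_{z'z''}$. Since $\Gamma$ is multiplicative, the increment of $UU'$ is
$$\big(U(z')-\Gamma U(z'')\big)U'(z')+\Gamma U(z'')\big(U'(z')-\Gamma U'(z'')\big)$$
plus products of $\Gamma$-images of two components of total degree at least $\gamma$. In degree $\zeta$, each term is $O(\ell^{-\gamma'}|z'-z''|^{\gamma'-\zeta})$ for some $\gamma'\ge\gamma$. This suffices because $|z'-z''|\le2\ell$. The bound on the components of $UU'$ is immediate. The bound for $w$ is Taylor's theorem.

(c) Let $J$ be the square root on the right. Take $z_1,z_2\in B(z,M\ell)$. If $|z_1-z_2|\le\ell/2$, then both points lie in $B(z',\ell)$ for every $z'\in B(z_1,\ell/2)$. Averaging over $z'$ gives $|U(z_1)|_\zeta\lesssim J\ell^{-\zeta}$, and bounds the increment by $CJ\ell^{-\gamma}|z_1-z_2|^{\gamma-\zeta}$. For more distant pairs, the same increment bound follows from the bounds on the components and on $\Gamma$. The claim follows because $\gamma<2$.

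(d) The increment seminorm of $\Xi_iU\in\mathcal D^{\gamma+\alpha_i-2}$ on $B(z,2\ell)$ is at most $C\ell^{-\gamma}\|U\|_{z,2\ell}$. Also $|\Pi_z(\Xi_iU(z))(\varphi_z^\ell)|\lesssim\ell^{\alpha_i-2}\|U\|_{z,2\ell}$. Apply the reconstruction theorem.

(e) Let $\|U\|_{z,10\ell}=1$. The left side depends only on $U$ in $B(z,5\ell)$. By (b) we may multiply by a cut-off and assume that $U$ is supported in $B(z,6\ell)$. As in (c), the ordinary $\mathcal D^\gamma$ norm of $U$ is then $O(\ell^{-\gamma})$. By the Schauder estimate, the same is true of the $\mathcal D^{\gamma+\alpha_i}$ norm of $\mathcal K(\Xi_iU)$.

By (d), the smooth function $g=(K-K_\ell)*\mathcal R(\Xi_iU)$ satisfies $|\partial^kg|\lesssim\ell^{\alpha_i-|k|}$ on $B(z,3\ell)$ for $k\ne0$. Lift $g$ to order $\gamma+\alpha_i$, and put $W=\mathcal K(\Xi_iU)-g$. On this ball,
$$|W(z')-\Gamma_{z'z''}W(z'')|_\zeta\lesssim\ell^{-\gamma}|z'-z''|^{\gamma+\alpha_i-\zeta}.\tag{7.1}$$

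The non-polynomial components of $W$ are those of $\mathcal I(\Xi_iU)$, so they are $O(\ell^{\alpha_i-\zeta})$ in degree $\zeta$. The function of $W$ is $K_\ell*\mathcal R(\Xi_iU)$. This is $O(\ell^{\alpha_i})$, by (d) and the decomposition $K_\ell=\sum_{n\ge0}(K_{2^{-n}\ell}-K_{2^{-n-1}\ell})$.

Now (7.1) with $\zeta=0$ shows that the polynomial part of $W(z'')$, viewed as a polynomial in $z'-z''$, is $O(\ell^{\alpha_i})$ on the ball. Its coefficients are therefore $O(\ell^{\alpha_i-|k|})$. Thus $|W|_\zeta\lesssim\ell^{\alpha_i-\zeta}$ in every degree. Together with (7.1), this gives the required bound for the truncation of $W$ at degree $\gamma$, which is $\mathcal K_\ell(\Xi_iU)$. ∎

**Lemma 17** (Square-root cancellation). *Let $\xi$ be a random distribution on $\mathbb R^d$ with values in a finite sum of Wiener chaoses, and let $0<\beta<\frac32$. Suppose that for each $\varphi\in C^3_c$, locally uniformly in $y,z$ and uniformly in $\ell\le1$,*
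$$\big|\mathbb E\,\xi(\varphi_y^\ell)\,\xi(\varphi_z^\ell)\big|\lesssim(\ell+|y-z|)^{2\beta-4}.$$
*Then almost surely (1.6) holds for all $0<\alpha<\beta$ and $0\le s\le\frac12$.*

*Proof.* It suffices to treat one $\alpha$ and one bounded set. By Kolmogorov's criterion, $\xi\in C^{\alpha-2}$ locally. This gives (1.6) for $|S|\le\ell$. For $|S|\ge\ell$ it is enough to take $s=\frac12$ and $\ell$ dyadic.

Take (2.1) with $\varphi_0,\varphi_1\in C^3$, and let $\xi^\ell=\xi*\varphi_j^\ell$. Since $2\beta-4<-1$,
$$\mathbb E\Big|\int_S\xi^\ell\Big|^2\lesssim|S|\,\ell^{2\beta-3}.$$
By equivalence of moments, the probability that $|\int_S\xi^\ell|$ exceeds $\ell^{\alpha-3/2}|S|^{1/2}$ is $O(\ell^M)$ for every $M$. The bounded set contains $O(\ell^{-4d})$ segments with endpoints in $\ell^2\mathbb Z^d$. By the Borel–Cantelli lemma, the bound holds for all of them and all dyadic $\ell$, with a random constant.

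We have $|\xi^\ell|\lesssim\ell^{\alpha-2}$ and $|\nabla\xi^\ell|\lesssim\ell^{\alpha-3}$. Moving the endpoints of a segment to the grid thus changes the integral by $O(\ell^{\alpha-1})$, and $\ell^{\alpha-1}\le\ell^{\alpha-3/2}|S|^{1/2}$. So (1.6) holds for $\varphi_0$ and $\varphi_1$.

For general $\varphi\in C^{n_0}$, (2.1) gives
$$\varphi^\ell=\varphi_0^\ell*\varphi^\ell+\varphi_1^\ell*(\Delta^{n_0/2}\varphi)^\ell .$$
Hence $\int_S\xi*\varphi^\ell$ is an integral, against measures of mass $O(\|\varphi\|_{C^{n_0}})$, of the quantities just estimated over translates of $S$. This is (1.6), with $n_0$ as the order of smoothness. ∎
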